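\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Homog}{\mathrm{Homog}}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\Oinfty}{\Omega^{\infty}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}

\begin{document}

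\title[Splitting off Taylor polynomials]{Periodic localization splits the Taylor polynomials off every functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhn proved that, after localization at a telescope $T(n)$, each map $P_dF \ra P_{d-1}F$ in the Goodwillie tower of a functor from spectra to spectra has a section. We prove that the map $F \ra P_dF$ itself has one, for every $F$, and that this section is unique.

More generally, the category of all functors from a stable $\infty$--category to a $T(n)$--local one is the product of the $d$--excisive functors and the functors with $P_dF \simeq 0$. This implies Tate vanishing, but is not a formal consequence of $\infty$--semiadditivity. We show that the splitting does not survive the passage to $d=\infty$, and give a criterion for a functor to be the sum of its Taylor series.

Finally, we use the Segal conjecture to prove a version with no chromatic localization: the $p$--adic Spanier--Whitehead dual of any functor of spectra contains the duals of its Goodwillie layers as natural summands.
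\end{abstract}

\maketitle

\section{Introduction and main results} \label{intro}

Goodwillie calculus \cite{G3} approximates a functor by a tower of polynomial functors. To use the tower one has to know how its layers are glued together, and how it is related to the functor one started with. For functors of spectra, localized at a periodic homology theory, Kuhn \cite{K04} solved the first problem: the layers are not glued at all. His theorem concerns only the tower. Localization does not commute with inverse limits, so even when the tower converges, the theorem does not say that any class in a localized layer comes from the functor. Here we show that all of them do.

Fix a prime $p$ and an integer $n \geq 1$. Let $T(n)$ be the telescope of a $v_n$--self map of a finite spectrum of type $n$, and write $L = L_{T(n)}$. A functor $F: \Sp \ra \Sp$ has a universal map $e_d: F \ra P_dF$ to a $d$--excisive functor, and there are fiber sequences
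$$ D_dF \xra{i_d} P_dF \xra{p_d} P_{d-1}F $$
with $p_de_d \simeq e_{d-1}$. We put $D_0F = P_0F$, and let $R_dF$ be the fiber of $e_d$. The main theorem of \cite{K04} is that $Lp_d$ has a natural section.

\begin{thm} \label{main}
For every functor $F: \Sp \ra \Sp$ and every $d \geq 0$, the map
$$ Le_d: LF(X) \ra LP_dF(X) $$
has a section, natural in both $X$ and $F$. There is a natural equivalence
$$ LF(X) \simeq LD_0F(X) \oplus \dots \oplus LD_dF(X) \oplus LR_dF(X). $$
\end{thm}

No analyticity, continuity or connectivity is assumed. Kuhn's theorem is the special case in which $F$ is polynomial.

\begin{ex}
Let $\Lambda$ be a connective ring spectrum. On connective bimodules $M$, the relative $K$--theory $\widetilde K(\Lambda \oplus M)$ has linear approximation $\Sigma \mathrm{THH}(\Lambda;M)$ \cite{DGM}. Theorem \ref{product} below shows that $L\Sigma \mathrm{THH}(\Lambda;M)$, and likewise every higher layer, is a natural summand of $LK(\Lambda \oplus M)$.
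\end{ex}

Theorem \ref{main} comes from a decomposition of the whole functor category. Throughout, $\C$ is a full subcategory of a stable $\infty$--category which is closed under finite colimits, such as spectra, finite spectra, or connective modules. The target $\D$ is a presentable stable $\infty$--category. We call $\D$ \emph{$T(n)$--local} if $Z \otimes Y \simeq 0$ whenever $Y \in \D$ and $Z$ is a $T(n)$--acyclic spectrum; equivalently, the mapping spectra of $\D$ are $T(n)$--local. Examples are $\Sp_{T(n)}$ and $\Sp_{K(n)}$. Inside $\Fun(\C,\D)$, let $\Exc_d$ denote the $d$--excisive functors, $\Homog_d$ the $d$--homogeneous functors, and $\Red_d$ the functors with $P_dF \simeq 0$.

\begin{thm} \label{product}
If $\D$ is $T(n)$--local, then for each $d$ direct sum is an equivalence
$$ \Homog_0 \times \dots \times \Homog_d \times \Red_d \xra{\sim} \Fun(\C,\D). $$
For every $F$, the space of sections of $e_d: F \ra P_dF$ is contractible, and the section is the universal map to $F$ from a $d$--excisive functor. The functor $P_d$ preserves all limits.
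\end{thm}

Thus, for a stable source, Goodwillie calculus coincides $T(n)$--locally with McCarthy's dual calculus \cite{McC}, \cite[Appendix A]{H}, on all functors.

Recall that $P_dF$ is built as the colimit of a sequence $F \ra T_dF \ra T_d^2F \ra \cdots$. With finite coefficients, the remainder dies at a stage of this sequence which does not depend on $F$.

\begin{thm} \label{uniform}
Given $d$ and a finite spectrum $V$ of type $n$, there is an integer $k$ with the following property. For every $\C$, every $T(n)$--local $\D$, and every $F: \C \ra \D$ with $P_dF \simeq 0$, the natural transformation $V \otimes F \ra V \otimes T_d^kF$ is null.
\end{thm}

There are two evident ways in which one would like to go beyond Theorem \ref{main}: to let $d$ be infinite, and to remove the localization.

For the first, the inclusions and projections of the summands give maps
$$ \bigoplus_{c \geq 0} D_cF \xra{s_F} F \xra{t_F} \prod_{c \geq 0} D_cF $$
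for any $F$ with $T(n)$--local target. One might hope that the whole Taylor series splits off. It does not, and the next theorem records what is true.

\begin{thm} \label{series}
\begin{enumerate}
\item $s_F$ is the universal map to $F$ from a sum of homogeneous functors. Its cofiber has trivial Goodwillie tower.
\item There are functors $F: \Sp \ra \Sp_{T(n)}$ for which $s_F$ has no retraction, and ones for which $t_F$ has no section.
\item Let $X$ be a connective spectrum. The map $s_F(X)$ is an equivalence for every $T(n)$--local $\D$ and every $F: \Sp_{\geq 0} \ra \D$ preserving sifted colimits if and only if it is one for $F = L\Sinfty_+\Oinfty$. This holds if $X$ is $(n+2)$--connected and $T(i)_*X = 0$ for $0<i<n$. It holds only if $K(i)_*X = 0$ for $0<i<n$.
\end{enumerate}
\end{thm}

As for the second, $e_d$ has no section in general, since $\Sinfty\Oinfty X$ is connective and its linear approximation $X$ need not be. However, localization can be replaced by duality. Let $S_p$ be the $p$--completed sphere, and write $Z^{\vee} = \hom(Z,S_p)$.

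\begin{thm} \label{dual}
For every functor $F: \C \ra \Sp$ and every $d \geq 0$, there is an equivalence
$$ F(X)^{\vee} \simeq D_0F(X)^{\vee} \oplus \dots \oplus D_dF(X)^{\vee} \oplus R_dF(X)^{\vee}, $$
natural in $X$ and $F$, under which $e_d^{\vee}$ is identified with the inclusion of the first $d+1$ summands.
\end{thm}

In particular, the Goodwillie spectral sequence in $p$--adic stable cohomotopy always collapses, and its abutment injects into the cohomotopy of $F(X)$. The completion is needed: if $X = \Sigma^{-1}H\Q$, then $\Sinfty\Oinfty X \simeq 0$ while $\hom(X,S) \not\simeq 0$.

Our last theorem compares the splitting with Tate vanishing. Say that $\D$ \emph{has split calculus} if, for all $\C$ and $d$, the map $e_d$ has a section which is natural in $F \in \Fun(\C,\D)$.

\begin{thm} \label{targets}
\begin{enumerate}
\item If $\D$ has split calculus, then the norm map $Y_{hG} \ra Y^{hG}$ is an equivalence for every finite group $G$ and every $Y \in \D^{BG}$.
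\item For any spectrum $E$, the category $\Sp_E$ has split calculus if and only if the counit $L_E\Sinfty\Oinfty X \ra L_EX$ has a natural section. If $E$ is a nonzero $p$--local homotopy ring spectrum, this happens exactly when $\Sp_{K(m)} \subseteq \Sp_E \subseteq \Sp_{T(m)}$ for some $m \geq 1$.
\item At each odd prime there is an $\infty$--semiadditive $\D$, of semiadditive height one, which does not have split calculus.
\end{enumerate}
\end{thm}

By (1), Theorem \ref{product} contains both main theorems of \cite{K04}. We do not have a list of the spectra $E$, other than rings, which satisfy the criterion in (2).

The splitting theorems rest on three propositions about the single functor
$$ H = \Sinfty_+\Oinfty: \Sp \ra \Sp. $$
The first says that $H$ is a universal example.

\begin{prop} \label{universal}
There is a pairing
$$ \star: \Fun(\Sp,\Sp) \times \Fun(\C,\D) \ra \Fun(\C,\D), $$
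preserving colimits in each variable, such that $- \star F$ carries the Goodwillie tower under $H$ to the Goodwillie tower under $F$, naturally in $F$. If $\D$ is $T(n)$--local, then $G \star F \ra LG \star F$ is an equivalence for all $G$.
\end{prop}

\begin{prop} \label{local H}
There is a map $\bigoplus_{c \leq d} LD_cH \ra LH$ whose composite with $Le_d$ is an equivalence.
\end{prop}

\begin{prop} \label{dual H}
There is a map $H^{\vee} \ra \bigoplus_{c \leq d} (D_cH)^{\vee}$ whose composite with $e_d^{\vee}$ is an equivalence.
\end{prop}

We now describe the relation to earlier work. Clausen and Mathew \cite{CM} gave a short proof of Kuhn's Tate vanishing theorem. Carmeli, Schlank and Yanovski \cite{CSY}, extending $K(n)$--local work of Hopkins and Lurie, strengthened it to the $\infty$--semiadditivity of $\Sp_{T(n)}$, and determined the ring spectra for which it holds. By McCarthy's square \cite{McC}, Tate vanishing splits polynomial functors; see \cite{Mal} for recent unstable versions. Part (3) of Theorem \ref{targets} shows that no amount of semiadditivity formally yields our theorem.

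For functors which are not polynomial, the closest results are those of Kuhn \cite{K06} and Heuts \cite{H}. Proposition \ref{local H} is contained in the main theorem of \cite{K06}, and we include its short proof only because we need its form. The numerical conditions in Theorem \ref{series}(3) are also Kuhn's. What we add is that his example controls every functor. Heuts studies those endofunctors of $\Sp_{T(n)}$ which are sums of homogeneous functors. He computes their dual derivatives using a uniform nilpotence lemma of Mathew, and characterizes them by preservation of sifted colimits \cite[\S 4.1, Appendix B]{H}. Theorems \ref{product} and \ref{uniform} are statements of this kind for arbitrary functors.

Resolving a functor by representable ones is a standard device in calculus; we follow Arone and Ching \cite{AC}, and see also \cite{ABHS}. The Segal conjecture was used as a source of higher semiadditive structure on $S_p$ by Yuan \cite{Y}. His work suggested the approach to Theorem \ref{dual}, and supplies the example in Theorem \ref{targets}(3).

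The three propositions are proved in \S\ref{rep section}, \S\ref{tel section} and \S\ref{Segal section}. The splitting theorems and Theorem \ref{uniform} follow in \S\ref{split section}. Theorems \ref{series} and \ref{targets} are proved in \S\ref{series section} and \S\ref{Tate section}.

We work with $\infty$--categories. We write $\otimes$ for the smash product and for the action of spectra on $\D$, and $\hom$ for mapping spectra. Colimits and Goodwillie towers of $\D$--valued functors are formed in $\D$. We treat $\C$ as small. For a large source such as $\Sp$, enlarge the universe and replace $\D$ by its completion under large colimits, keeping the small ones. This changes neither $P_dF$ nor the maps between functors, and it preserves $T(n)$--locality, since the $T(n)$--acyclic spectra are generated by a single one.

\section{Representable functors and Proposition \ref{universal}} \label{rep section}

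\subsection{Review of Goodwillie calculus}
Our references are \cite{G3} and \cite[\S 6.1]{HA}. For a finite set $U$, let $K_U$ be the cofiber of the map of pointed spaces $U_+ \ra S^0$. Then
\begin{equation} \label{Td}
T_dF(X) = \lim_{\emptyset \neq U \subseteq \{0,\dots,d\}} F(K_U \otimes X), \qquad P_dF = \colim_k T_d^kF.
\end{equation}
The functor $P_d$ is left adjoint to the inclusion of $\Exc_d$. Since $\D$ is stable, \eqref{Td} shows that $P_d$ preserves colimits, and commutes with postcomposition by colimit preserving functors, such as $L: \Sp \ra \Sp_{T(n)}$.

The $c$th cross effect $cr_cF(X_1,\dots,X_c)$ is a natural summand of $F(X_1 \oplus \dots \oplus X_c)$. The fold map gives a transformation, natural in $F$,
$$ \alpha_c: cr_cF(X,\dots,X)_{h\Sigma_c} \ra F(X). $$
We use two facts from \cite[Theorems 3.5, 6.1]{G3}; see also \cite[\S 5.1]{K04}.
\begin{itemize}
\item[(a)] The map $cr_cF \ra cr_cP_cF$ is the multilinearization of $cr_cF$.
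\item[(b)] For the functor $P_cF$, the map $\alpha_c$ is identified with $i_c: D_cF \ra P_cF$.
\end{itemize}
By (b), a map between $c$--homogeneous functors is an equivalence if it is one on $cr_c$.

\subsection{Proof of Proposition \ref{universal}}
Let $\hom(K,X)$ be the mapping spectrum in the stable category containing $\C$. Define $\star$ by the coend
\begin{equation} \label{star}
(G \star F)(X) = \int^{K \in \C} G(\hom(K,X)) \otimes F(K).
\end{equation}
This preserves colimits in $G$ and in $F$. Since $H(\hom(K,X)) = \Sinfty_+\Map_{\C}(K,X)$, the Yoneda lemma gives an equivalence $H \star F \simeq F$, natural in $F$.

The functor $\hom(K,-): \C \ra \Sp$ preserves finite colimits. Hence $K_U \otimes \hom(K,X) \simeq \hom(K,K_U \otimes X)$, naturally in $U$, $K$ and $X$, and so
$$ G(K_U \otimes -) \star F \simeq (G \star F)(K_U \otimes -). $$
The functor $- \star F$ is a colimit preserving functor between stable categories, so it also preserves finite limits. It follows from \eqref{Td} that
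\begin{equation} \label{star T}
(T_d^kG) \star F \simeq T_d^k(G \star F) \quad \text{and} \quad (P_dG) \star F \simeq P_d(G \star F),
\end{equation}
as functors under $G \star F$, compatibly as $d$ and $k$ vary. Taking $G = H$ proves the statement about towers.

Finally, the fiber of $G \ra LG$ has $T(n)$--acyclic values. If $\D$ is $T(n)$--local, every term of the coend \eqref{star} for this fiber is zero. \qed

\subsection{The layers of $H$}
Let $A = \Sinfty\Oinfty$ be the reduced part of $H$, and let $\epsilon: A(X) \ra X$ be the counit. The formula $X \simeq \colim_k \Sigma^{-k}A(\Sigma^kX)$ says that $\epsilon$ is the linearization of $A$. Put
$$ \epsilon_c = (\epsilon^{\otimes c})_{h\Sigma_c}: (A(X)^{\otimes c})_{h\Sigma_c} \ra (X^{\otimes c})_{h\Sigma_c}. $$

\begin{lem} \label{square}
For $c \geq 0$ we have $D_cH(X) \simeq (X^{\otimes c})_{h\Sigma_c}$, and there is a commutative square of functors
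$$ \xymatrix{
(A(X)^{\otimes c})_{h\Sigma_c} \ar[r]^-{\alpha_c} \ar[d]_{\epsilon_c} & H(X) \ar[d]^{e_c} \\
(X^{\otimes c})_{h\Sigma_c} \ar[r]^-{i_c} & P_cH(X).
} $$
\end{lem}

\begin{proof}
For $c=0$, take $\alpha_0$ to be $S = H(0) \ra H(X)$. Let $c \geq 1$. The functor $H$ is symmetric monoidal from $(\Sp,\oplus)$ to $(\Sp,\otimes)$. So $cr_cH(X_1,\dots,X_c)$ is $A(X_1) \otimes \dots \otimes A(X_c)$, with its evident symmetry, and its multilinearization is $\epsilon \otimes \dots \otimes \epsilon$. By (a) and (b), the required square is the naturality square of $\alpha_c$ for the map $H \ra P_cH$.
\end{proof}

\begin{lem} \label{triangular}
Let $\Psi$ be an exact functor from $\Sp$ to a stable $\infty$--category. Suppose that each $\Psi\epsilon_c$ has a natural section $\tau_c$, and put $s_c = \Psi\alpha_c \circ \tau_c$. Then $\Psi e_c \circ s_c \simeq \Psi i_c$, and the composite
$$ \theta_d: \bigoplus_{c \leq d} \Psi D_cH \xra{(s_c)} \Psi H \xra{\Psi e_d} \Psi P_dH $$
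is an equivalence for every $d$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{square}, and shows that $\theta_0$ is an equivalence. It also shows that $\theta_d$ restricts to $\Psi i_d$ on the last summand. Passing to the cofibers of the two maps out of $\Psi D_dH$, we get a map $\bigoplus_{c<d} \Psi D_cH \ra \Psi P_{d-1}H$. Restriction to the first $d$ summands identifies it with $\Psi p_d \circ \Psi e_d \circ (s_c) \simeq \theta_{d-1}$. The lemma follows by induction.
\end{proof}

\section{Telescopic functors and Proposition \ref{local H}} \label{tel section}

The chromatic input is the Bousfield--Kuhn functor \cite{B}, \cite[Theorem 1.1]{K08}. This is a functor $\Phi$ from pointed spaces to $\Sp_{T(n)}$ with a natural equivalence $\Phi\Oinfty \simeq L$. The homotopy groups of $\Phi Y$, with coefficients in a type $n$ complex, are the $v_n$--periodic homotopy groups of $Y$.

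Applying $\Phi$ to the unit $\Oinfty X \ra \Oinfty\Sinfty\Oinfty X$ gives a natural map
$$ \sigma: LX \ra LA(X). $$
A triangle identity shows that $L\epsilon \circ \sigma \simeq \mathrm{id}$.

\begin{proof}[Proof of Proposition \ref{local H}]
The functor $L: \Sp \ra \Sp_{T(n)}$ is symmetric monoidal and preserves colimits. Thus $\tau_c = (\sigma^{\otimes c})_{h\Sigma_c}$, formed in $\Sp_{T(n)}$, is a natural section of $L\epsilon_c$. Apply Lemma \ref{triangular} with $\Psi = L$.
\end{proof}

\begin{rem} \label{Kuhn map}
The multiplication of the commutative algebra $H(X)$ is induced by the fold map. Hence the maps $s_c$ just constructed are the components of the algebra map $L\Sym(X) \ra LH(X)$ extending $\sigma$. This is the map called $s_n(X)$ in \cite{K06}.
\end{rem}

We will also use the following standard fact. If $V$ is finite of type $n$ and $Y$ is $T(n)$--local, then $V \otimes Y \simeq v_n^{-1}V \otimes Y$. Since $v_n^{-1}V \otimes -$ inverts $T(n)$--equivalences,
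\begin{equation} \label{compact}
V \otimes -: \Sp_{T(n)} \ra \Sp \ \text{ preserves colimits.}
\end{equation}
This applies also to $\End(V)$, which has type $n$.

\section{The Segal conjecture and Proposition \ref{dual H}} \label{Segal section}

We will apply Lemma \ref{triangular} to $\Psi = (-)^{\vee}: \Sp \ra \Sp^{op}$. Two things have to be replaced. There is no periodicity available to desuspend the sphere, and $\Psi$ is not monoidal, so that the case $c=1$ does not give the other cases. The circle transfer deals with both difficulties.

\subsection{Powers of the circle transfer}
Let $\T$ be the circle group, and put $W = \Sigma\Sinfty_+B\T$. Spectra with group actions are always meant in the Borel sense, and $S_p$ has the trivial action.

\begin{lem} \label{circle}
There is a map $w: W \ra S$ such that, for every $m \geq 1$, the map $(w^{\otimes m})^{\vee}: S_p \ra (W^{\otimes m})^{\vee}$ has a $\Sigma_m$--equivariant retraction.
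\end{lem}

\begin{proof}
For a finite $p$--group $G$, let $\mathbb A(G)$ be the $p$--completion of the group completion of the groupoid of finite $G$--sets. There is a map $\mathbb A(G) \ra (\Sinfty_+BG)^{\vee}$, which is natural in the groupoid $BG$ and carries products of sets to external products. The Segal conjecture, proved by Carlsson \cite{C}, says that it is an equivalence. (This form of the statement is also the one used in \cite[\S 3]{Y}.)

Every $G$--set is the disjoint union of its free orbits and its other orbits. This splits off from $\mathbb A(G)$ a summand $\mathbb A^{fr}(G) \simeq (\Sinfty_+BG)^{\wedge}_p$. On these summands, restriction to a subgroup is the transfer.

Let $C_j \subset \T$ be the subgroup of order $p^j$, for $j \geq 1$. Every element of order $p$ in $C_{j+1}^m$ lies in $C_j^m$. Therefore restriction from $C_{j+1}^m$ to $C_j^m$ preserves not only the free orbits but also the nonfree ones. So the splitting is one of towers in $j$ with $\Sigma_m$--action, already at the level of symmetric monoidal groupoids. The map $\colim_j BC_j^m \ra B\T^m$ is a mod $p$ homology equivalence. We conclude that
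$$ Q_m = \lim_j \mathbb A^{fr}(C_j^m) \quad \text{is an equivariant retract of} \quad (\Sinfty_+B\T^m)^{\vee} \simeq \lim_j \mathbb A(C_j^m). $$
Write $\iota_m$ for the inclusion and $q_m$ for the projection.

Since $H\mathbb F_p$ has finite type, smashing with it commutes with limits of towers of connective spectra. The groups involved being finite, we get
$$ H_*(Q_m;\mathbb F_p) \cong \lim_j H_*(BC_j^m;\mathbb F_p), $$
the limit being taken along transfers. We draw two conclusions.

First, the transfer $H_i(BC_{j+1};\mathbb F_p) \ra H_i(BC_j;\mathbb F_p)$ is an isomorphism for odd $i$ and zero for even $i$. The circle transfers $W \ra \Sinfty_+BC_j$ are compatible as $j$ varies, and are isomorphisms in odd degrees by the Gysin sequence. So they induce an equivalence $W^{\wedge}_p \simeq Q_1$, as in \cite{BHM}. In particular there are maps
$$ S^1_p \xra{a} Q_1 \xra{r} S^1_p \quad \text{with} \quad ra \simeq \mathrm{id}. $$

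Second, consider the equivariant map
$$ \mu: Q_1^{\otimes m} \xra{\iota_1^{\otimes m}} ((\Sinfty_+B\T)^{\vee})^{\otimes m} \ra (\Sinfty_+B\T^m)^{\vee} \xra{q_m} Q_m. $$
A product of free sets is free. Thus at level $j$ the corresponding map is, after $p$--completion, the K\"unneth equivalence $(\Sinfty_+BC_j)^{\otimes m} \simeq \Sinfty_+BC_j^m$. Limits of towers of finite dimensional vector spaces commute with tensor products. So $\mu$ is an isomorphism on mod $p$ homology, and hence an equivalence after $p$--completion.

The map $\iota_1a$ is adjoint to a map $W \ra S_p$. This lifts to a map $w: W \ra S$, because $W$ is $0$--connected and $\tau_{\geq 1}S_p$ is a summand of $\tau_{\geq 1}S$. Smashing $(w^{\otimes m})^{\vee}$ with the invertible $\Sigma_m$--spectrum $(S^1)^{\otimes m}$ turns it into the $m$th external power
$$ \omega: ((S^1)^{\otimes m})^{\wedge}_p \ra (\Sinfty_+B\T^m)^{\vee} $$
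of $\iota_1a$. By the definition of $\mu$, we have $q_m\omega \simeq \mu \circ a^{\otimes m}$. Therefore, after $p$--completion, $r^{\otimes m} \circ \mu^{-1} \circ q_m$ is an equivariant retraction of $\omega$.
\end{proof}

\subsection{Passage to the limit}
Put $B_k = \Sigma^kA(S^{-k})$, and let $b_k: B_k \ra S$ be the $k$--fold suspension of $\epsilon$. Fix $c \geq 1$, and put $N_k = (B_k^{\otimes c})^{\vee}$.

\begin{lem} \label{each k}
For $k \geq 1$, the map $(b_k^{\otimes c})^{\vee}: S_p \ra N_k$ has a $\Sigma_c$--equivariant retraction.
\end{lem}

\begin{proof}
The source of $w^{\otimes k}: W^{\otimes k} \ra S$ is the $k$--fold suspension of a suspension spectrum. By adjunction, $w^{\otimes k}$ factors through $b_k$. This gives a $\Sigma_c$--equivariant map $N_k \ra (W^{\otimes kc})^{\vee}$ under $S_p$. Compose it with the retraction of Lemma \ref{circle} for $m = kc$, restricted to the block permutations $\Sigma_c \subseteq \Sigma_{kc}$.
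\end{proof}

\begin{lem} \label{limit}
Let $S_p \ra N_1 \ra N_2 \ra \cdots$ be a sequence of spectra with $\Sigma_c$--action. If each $S_p \ra N_k$ has an equivariant retraction, then so does $S_p \ra \colim_k N_k$.
\end{lem}

\begin{proof}
Up to homotopy, an equivariant retraction of $S_p \ra N$ is a class in $[N_{h\Sigma_c},S_p]$ which restricts to the canonical class in $[(S_p)_{h\Sigma_c},S_p]$.

Let $I$ be the $p$--primary Brown--Comenetz dual of $S$. Since $\pi_iS$ is finitely generated, $S_p$ is the Brown--Comenetz dual of $I$. Thus $[Z,S_p]$ is naturally the Pontryagin dual of the discrete group $\pi_0(Z \otimes I)$, and so is naturally a compact Hausdorff group.

The retractions form a nonempty closed subset of each $[(N_k)_{h\Sigma_c},S_p]$, and the inverse limit of these subsets is nonempty. By the Milnor sequence, a point of this inverse limit is realized by a class on the colimit.
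\end{proof}

\subsection{Proof of Proposition \ref{dual H}}
By Lemma \ref{triangular}, it suffices to find a natural retraction of $\epsilon_c^{\vee}$ for each $c \geq 1$.

Write $Y^* = \hom(Y,S)$ for a finite spectrum $Y$. Consider the symmetric functors of $c$ finite spectra
\begin{align*}
M'(Y_1,\dots,Y_c) &= (Y_1^* \otimes \dots \otimes Y_c^*)^{\vee} \simeq S_p \otimes Y_1 \otimes \dots \otimes Y_c, \\
M(Y_1,\dots,Y_c) &= (A(Y_1^*) \otimes \dots \otimes A(Y_c^*))^{\vee}.
\end{align*}
The counit gives a map $M' \ra M$. The functor $M$ is reduced in each variable; let $M \ra \mathcal LM$ be its multilinearization.

Evaluation at $(S,\dots,S)$ is an equivalence from symmetric multilinear functors of finite spectra to spectra with $\Sigma_c$--action. It takes $M' \ra \mathcal LM$ to
$$ S_p \ra \colim_k \Omega^{kc}M(S^k,\dots,S^k) = \colim_k N_k, $$
where the map to $N_k$ is $(b_k^{\otimes c})^{\vee}$. By Lemmas \ref{each k} and \ref{limit}, this has an equivariant retraction. So $M' \ra \mathcal LM$, and hence $M' \ra M$, has a retraction as a map of symmetric functors.

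Set every $Y_i$ equal to $X^*$ and take homotopy fixed points for $\Sigma_c$. This gives a retraction of $\epsilon_c^{\vee}$ which is natural in the finite spectrum $X$. The source and target of $\epsilon_c$ preserve filtered colimits, so their duals are right Kan extended from finite spectra. The retraction therefore extends to all spectra. \qed

\section{The proofs of Theorems \ref{main}, \ref{product}, \ref{uniform} and \ref{dual}} \label{split section}

The fact that the section is natural in $F$ forces it to be unique.

\begin{lem} \label{formal}
If $\D$ has split calculus, then all the conclusions of Theorem \ref{product} hold for $\D$.
\end{lem}

\begin{proof}
Let $u_F: P_dF \ra F$ be the natural section, and let $E \in \Exc_d$ and $R \in \Red_d$. The universal property of $P_d$ gives $\hom(R,E) \simeq 0$.

In the other direction, let $\phi: E \ra R$ be a map. By naturality, $\phi \circ u_E \simeq u_R \circ P_d\phi$, and this is null because $P_dR \simeq 0$. The map $u_E$ is an equivalence, being a section of one. So $\phi$ is null. Both subcategories are closed under shifts, and thus $\hom(E,R) \simeq 0$.

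Every $F$ is the sum of $P_dF \in \Exc_d$ and $R_dF \in \Red_d$. Hence direct sum is an equivalence $\Exc_d \times \Red_d \simeq \Fun(\C,\D)$, under which $P_d$ is the first projection. In particular $P_d$ preserves limits, and
\begin{equation} \label{lifting}
(e_d)_*: \Map(E,F) \xra{\sim} \Map(E,P_dF) \quad \text{for all } E \in \Exc_d.
\end{equation}
This gives the uniqueness of $u_F$ and its universal property. Finally, restricting the decomposition for $d-1$ to $\Exc_d$ gives $\Exc_d \simeq \Exc_{d-1} \times \Homog_d$, and we use induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Proposition \ref{local H}, the map $LH \ra LP_dH$ has a section $u$. By Proposition \ref{universal}, the functor $- \star F$ carries this map to $e_d: F \ra P_dF$. So $u \star F$ is a section of $e_d$ which is natural in $F$. Thus $\D$ has split calculus, and Lemma \ref{formal} applies.
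\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{product} to $LF: \Sp \ra \Sp_{T(n)}$, whose tower is the localization of the tower of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Dualizing \eqref{star} gives
$$ (G \star F)(X)^{\vee} \simeq \int_{K \in \C} \hom\bigl(F(K),\, G(\hom(K,X))^{\vee}\bigr). $$
The right side is an exact functor of $G^{\vee} \in \Fun(\Sp^{op},\Sp)$, and is natural in $X$ and $F$. Apply it to the maps
$$ (P_dH)^{\vee} \ra H^{\vee} \ra \bigoplus_{c \leq d} (D_cH)^{\vee} $$
of Proposition \ref{dual H}. By Proposition \ref{universal}, we obtain natural maps
$$ (P_dF)^{\vee} \xra{e_d^{\vee}} F^{\vee} \ra \bigoplus_{c \leq d} (D_cF)^{\vee} $$
whose composite is an equivalence. The cofiber of $e_d^{\vee}$ is $(R_dF)^{\vee}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $R = LR_dH: \Sp \ra \Sp_{T(n)}$. By Theorem \ref{main}, there is a split epimorphism $LH \ra R$. Since $H = \Sinfty_+\Map(S,-)$, the composite $LH \ra R \ra T_d^kR$ corresponds under the Yoneda lemma to a class $x_k \in \pi_0(T_d^kR)(S)$. The transformation $V \otimes LH \ra V \otimes T_d^kR$ corresponds to the image of $x_k$ in $\pi_0(\End(V) \otimes (T_d^kR)(S))$.

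By \eqref{compact}, the colimit of the latter groups is $\pi_0(\End(V) \otimes (P_dR)(S)) = 0$. So the image of $x_k$ vanishes for some $k$, which depends only on $V$ and $d$. For this $k$, the transformation $V \otimes R \ra V \otimes T_d^kR$ is null.

Now apply $- \star F$. We have $R \star F \simeq R_dF \simeq F$. By \eqref{star T}, the resulting null transformation is $V \otimes F \ra V \otimes T_d^kF$.
\end{proof}

\begin{rem}
The functor $\Phi$ preserves finite limits and filtered colimits. So Theorem \ref{product} applies to $\Phi F$ for any functor $F$ from $\C$ to pointed spaces, and shows that the $v_n$--periodic homotopy groups of $P_dF(X)$ split off those of $F(X)$. The hypothesis on the source cannot simply be dropped. On pointed spaces, $F(Y) = L\Sinfty\Omega Y$ has $P_1F(Y) = \Sigma^{-1}L\Sinfty Y$, and $e_1$ is not onto in $K(n)$--homology when $Y = \mathbb CP^{\infty}$.
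\end{rem}

\section{The Taylor series and Theorem \ref{series}} \label{series section}

By \eqref{lifting}, the restriction of $s_F$ to $D_cF$ is the unique lift of $i_c$ through $e_c$. It is thus natural in $F$. For $F = LH$ it is the map $s_c$ of \S\ref{tel section}.

\begin{proof}[Proof of (1)]
The functor $P_d$ preserves sums, and kills $D_cF$ for $c>d$. So $P_d(s_F)$ is an equivalence for all $d$, and the cofiber $C$ of $s_F$ lies in every $\Red_d$. If $E_c \in \Homog_c$, Theorem \ref{product} gives $\hom(\bigoplus_c E_c, C) \simeq \prod_c \hom(E_c,C) \simeq 0$. Hence maps from $\bigoplus_c E_c$ to $F$ factor uniquely through $s_F$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $V$ be finite of type $n$, and let $E_c = LD_cH$. The spectrum $D_cH(S) = \Sinfty_+B\Sigma_c$ has $S$ as a retract, so $V \otimes E_c(S) \not\simeq 0$ for all $c$.

Suppose that $\rho: LH \ra \bigoplus_c E_c$ is a retraction of $s_{LH}$. Under the Yoneda lemma, $V \otimes \rho$ corresponds to an element of
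$$ \pi_0\Bigl(\End(V) \otimes \bigoplus_c E_c(S)\Bigr) \cong \bigoplus_c \pi_0(\End(V) \otimes E_c(S)), $$
where we have used \eqref{compact}. This element has only finitely many nonzero components. So for large $c$ the component $V \otimes LH \ra V \otimes E_c$ of $V \otimes \rho$ is null. But this component is split onto, a contradiction.

Now let $F = \bigoplus_c E_c$. On $\pi_*(V \otimes -)$, the map $t_F(S)$ is the inclusion of the sum into the product of the groups $\pi_*(V \otimes E_c(S))$. Each of these contains $\pi_*(V \otimes LS) \neq 0$ as a summand, so the inclusion is not onto.
\end{proof}

\begin{proof}[Proof of (3)]
On connective spectra $\Oinfty$ preserves sifted colimits, and hence so does $LH$. This gives one implication.

Conversely, suppose that $s_{LH}(X)$ is an equivalence. By Remark \ref{Kuhn map}, $s_{LH}$ is a map of commutative algebras $L\Sym \ra LH$. Both functors take finite sums to coproducts of commutative algebras, that is, to tensor products. So $s_{LH}(X^{\oplus r})$ is an equivalence for all $r \geq 0$.

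For $Y \in \D$, put $F_{r,Y}(Z) = H(Z^{\oplus r}) \otimes Y$. The Goodwillie tower commutes with $- \otimes Y$ and with precomposition by $Z \mapsto Z^{\oplus r}$. By the uniqueness of lifts, $s_{F_{r,Y}}(X)$ is $s_{LH}(X^{\oplus r}) \otimes Y$, and so is an equivalence.

The category $\Sp_{\geq 0}$ is freely generated under sifted colimits by the spectra $S^{\oplus r}$. A functor $F$ preserving sifted colimits is therefore left Kan extended from these. The coend formula for this extension writes $F$ as a colimit of functors $\Sinfty_+\Map(S^{\oplus r},-) \otimes Y = F_{r,Y}$. The source and target of $s_F$ preserve colimits in $F$, so $s_F(X)$ is an equivalence.

The remaining assertions concern Kuhn's map $s_{LH}(X)$. Let $c(n)$ be the least $c$ for which $K(\mathbb Z/p,c)$ is $T(n)$--acyclic. It is shown in \cite[\S 2.5]{K06} that this map is an equivalence if $X$ is $(c(n)+1)$--connected and $T(i)_*X = 0$ for $0<i<n$, and that it is an equivalence only if $K(i)_*X = 0$ for $0<i<n$. By \cite[Theorem E]{CSY}, $c(n) = n+1$.
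\end{proof}

\section{Tate cohomology and Theorem \ref{targets}} \label{Tate section}

In \cite{K04} the splitting is deduced from Tate vanishing. Here the implication runs the other way.

\begin{proof}[Proof of (1)]
Let $G$ have order $d$, and let $\C$ be the category of finite spectra. The functor $E(X) = X^{\otimes G} \otimes Y$ is $d$--homogeneous and has an action of $G$. By Lemma \ref{formal}, $\Homog_d$ is a direct factor of $\Fun(\C,\D)$, and so is closed under both limits and colimits. Thus the norm $E_{hG} \ra E^{hG}$ is a map of $d$--homogeneous functors.

The cross effect $cr_d$ commutes with limits and colimits, and so takes this map to the norm map of $cr_dE$. Now $cr_dE(X_1,\dots,X_d)$ is a sum of copies of $X_1 \otimes \dots \otimes X_d \otimes Y$ indexed by the bijections $G \ra \{1,\dots,d\}$, and $G$ permutes the summands freely. Its norm map is therefore an equivalence. Hence $E_{hG} \ra E^{hG}$ is an equivalence. Evaluate at $X = S$.
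\end{proof}

\begin{proof}[Proof of (2)]
If $\Sp_E$ has split calculus, take $F = L_EA$ and $d=1$ to get a section of $L_E\epsilon$. Conversely, the proofs of Proposition \ref{local H} and Theorem \ref{product} use nothing about $L$ except that it is a Bousfield localization for which $L\epsilon$ has a natural section.

Let $E$ be a nonzero $p$--local homotopy ring spectrum. If $\Sp_E \subseteq \Sp_{T(m)}$ with $m \geq 1$, then $\Sp_E$ is $T(m)$--local and Theorem \ref{product} applies. Conversely, if $\Sp_E$ has split calculus, then it is $1$--semiadditive by (1). By \cite[Theorem B]{CSY}, it follows that $\Sp_{K(m)} \subseteq \Sp_E \subseteq \Sp_{T(m)}$ for some $m \geq 0$. The case $m=0$ does not occur, since $H\Q \otimes A(S^{-1})$ is connective and so does not have $\Sigma^{-1}H\Q$ as a retract.
\end{proof}

\begin{proof}[Proof of (3)]
Let $p$ be odd and $n=1$. Let $\D$ be the universal presentable stable $p$--local $\infty$--semiadditive category of height one \cite[Theorem F]{CSY2}. It is symmetric monoidal, with unit $\mathbf 1$, and there is a colimit preserving symmetric monoidal functor $\lambda: \D \ra \Sp_{T(1)}$. Yuan \cite[\S 1, \S 3.1]{Y} constructs a commutative algebra $\mathbb S$ in $\D$ with $\hom(\mathbf 1,\mathbb S) \simeq S_p$, together with a map of algebras $\lambda\mathbb S \ra LS$.

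Suppose that $\D$ has split calculus. Then $\epsilon \otimes \mathbf 1$ has a natural section $\sigma'$. By the uniqueness in Theorem \ref{product}, $\lambda\sigma' \simeq \sigma$.

Let $J: U = \Oinfty\Sigma ku \ra \Oinfty S$ be the complex $J$--homomorphism, translated to the component of zero, and let $j: A(\Sigma ku) \ra S$ be its adjoint. The composite
$$ \Sigma ku \otimes \mathbf 1 \xra{\sigma'} A(\Sigma ku) \otimes \mathbf 1 \xra{j \otimes \mathbf 1} \mathbf 1 \ra \mathbb S $$
is an element of $[\Sigma ku,S_p]$. This group is zero, because $ku$ is an $MU$--module and $\hom(MU,S_p) \simeq 0$ by a theorem of Margolis (see \cite[\S 3]{R}).

Applying $\lambda$ and composing with $\lambda\mathbb S \ra LS$, we find that $Lj \circ \sigma$ is null. By the definition of $\sigma$, the map $Lj \circ \sigma$ is $\Phi(J)$. But $J$ is nonzero on mod $p$ $v_1$--periodic homotopy groups \cite{Ad}, which is a contradiction.
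\end{proof}

\end{document}
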